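# A Domain Theory for Continuous Probability with Unbounded Nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a denotational model of an untyped call-by-value λ-calculus that samples from continuous distributions, applies soft constraints, and lets an adversary or a controller choose an arbitrary real number. The model is adequate for must testing and for may testing: it computes the infimum, respectively the supremum, of the expected weight of a program over all Borel schedulers. When both kinds of choice occur, it computes the value of a game between two schedulers, which we prove determined in ZFC. It also validates a minimax inequality between programs, with commutativity as a special case.

Unbounded choice destroys both Scott continuity and Borel measurability. We address both problems with *random predomains*, which are presheaves of posets over probability spaces. Their weights are random variables modulo null sets, so they admit arbitrary suprema and still satisfy Fubini's theorem.

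## 1 Introduction

A statistical model often contains quantities for which no distribution is available, such as the bias of a sensor or the action of an opponent. The usual programming construct for them is *nondeterministic choice*. The choice is *demonic* if we analyse the worst case and *angelic* if we analyse the best case. When the unknown quantity is a number, the choice has infinitely many alternatives.

Denotational semantics has not accommodated such choices in higher-order statistical languages. The models of continuous probability at higher types have no nondeterminism [Heunen et al. 2017; Ehrhard et al. 2018; Vákár et al. 2019; Goubault-Larrecq et al. 2023]. The adequate higher-order models of mixed choice treat coin flips and binary choice [Goubault-Larrecq 2015, 2019]. Wang et al. [2019] leave the combination of nondeterminism, continuous distributions and higher-order functions as future work. Aguirre and Birkedal [2023] reach countable choice with discrete probability, but they use operational methods because of the difficulty of building a denotational model.

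We give a model for the whole combination, with choice over the reals and unrestricted recursion.

**Theorem (6.6 and 6.7: Adequacy).** *The denotation of a closed program, applied to the constant continuation $1$, is its operational value. With only demonic choice, this is the infimum of the expected weight over Borel schedulers. With only angelic choice, it is the supremum. With both, it is the value of the scheduling game, which exists. If $\llbracket t\rrbracket\le\llbracket s\rrbracket$, then $t$ is below $s$ in the contextual preorder.*

Nondeterministic programs cannot be reordered freely, because the order determines what a scheduler knows. The model shows that reordering in one direction is always sound.

**Corollary (6.9: Exchange).** *Let $s$ be a closed program without demonic choice and $t$ a closed program without angelic choice. For every term $r$,*
$$\mathsf{let}\ x=s\ \mathsf{in}\ \mathsf{let}\ y=t\ \mathsf{in}\ r\quad\precsim\quad \mathsf{let}\ y=t\ \mathsf{in}\ \mathsf{let}\ x=s\ \mathsf{in}\ r .$$
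*If neither $s$ nor $t$ makes a choice, the two programs are contextually equivalent.*

### 1.1 Introduction to Unbounded Choice

The following program draws a parameter $x$ from a uniform prior and scores an observation made by a sensor of unknown bias $y$:
$$\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ \mathsf{let}\ y=\mathsf{demon}_{[-0.1,\,0.1]}\ \mathsf{in}\ \mathsf{score}\ \textit{normal-pdf}\,(0.7\mid x+y,\ 0.25).$$
Its value is the least model evidence compatible with the bound on the bias. Three obstacles arise when we try to interpret programs like this compositionally.

*Continuity fails.* Let the demon choose a natural number, and then count down from it. The program terminates under every scheduler, so its value is $1$. Every finite unfolding of the loop has worst-case value $0$. Recursion is therefore not the limit of an $\omega$-chain [Apt and Plotkin 1986].

*Borel measurability fails.* Let $F\subseteq\mathbb R^2$ be a Borel set whose projection is not Borel. As a function of $x$, the value of
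$$\mathsf{let}\ y=\mathsf{demon}\ \mathsf{in}\ \mathsf{score}\ (1-1_F(x,y))$$
is the indicator of the complement of that projection. It cannot be represented by a Borel kernel, or by a quasi-Borel map into the standard space of weights.

*Lebesgue measurability can fail.* Sample $x$, let the angel choose $y$, let the demon choose $y'$, and score $1_F(x,y,y')$ for a Borel set $F$. A state-by-state computation of the value must integrate the indicator of $\{x:\exists y\,\forall y'\ (x,y,y')\in F\}$. Every $\mathbf\Sigma^1_2$ set has this form, and under $V=L$ some of them are not Lebesgue measurable. Outer integrals would be defined here, but they do not satisfy Fubini's theorem.

### 1.2 Summary of Semantics in Random Predomains

A *random predomain* $X$ gives a poset $X(\Omega)$ of random elements for each probability space $\Omega$. As in the quasi-Borel predomains of Vákár et al. [2019], the order is separate from the structure that supports integration. Here a random element need not be a function on sample points. The main example is
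$$W(\Omega)=\{\text{Borel maps }\Omega\to[0,\infty]\}\ /\ \text{almost-sure equality}.$$

This poset is a complete lattice, and each supremum in it is already the supremum of a countable subset. We may therefore iterate transfinitely, and optimise over all kernels, without leaving the measurable functions.

A null set cannot simply be ignored, since a scheduler may aim at it. A function in the model therefore acts on random arguments over *every* probability space, including those concentrated on that null set.

### 1.3 Summary

Our contributions are:

1. a Cartesian closed category with a monad for sampling, scoring, and angelic and demonic choice over arbitrary nonempty Borel sets of reals (Secs. 3 and 4);
2. a solution of the domain equation for the untyped calculus (Sec. 5);
3. determinacy, adequacy and the exchange law (Sec. 6);
4. a proof that, when one player has only countable choices, the other can commit to a single Borel scheduler in advance (Sec. 7).

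We work in ZFC throughout.

## 2 A Calculus for Statistical Programming with Choice

### 2.1 Preliminaries: Kernels

A *kernel* on $\mathbb R^n$ is a Borel map $q$ from $\mathbb R^n$ to the probability measures on $\mathbb R$. It is a kernel *in* a Borel set $M$ if $q(\omega,M)=1$ for all $\omega$. A probability measure $\mu$ on $\mathbb R^n$ and a kernel $q$ determine a measure $\mu\otimes q$ on $\mathbb R^{n+1}$.

We use the disintegration theorem [Kallenberg 2002, Ch. 6]: every Borel probability measure on $\mathbb R^n\times M$ with first marginal $\mu$ equals $\mu\otimes q$ for some kernel $q$ in $M$. We set $0\cdot\infty=0$ and write $[P]$ for the indicator of $P$.

### 2.2 Syntax

Let $a,b$ range over reals, $\varphi$ over Borel functions $\mathbb R^n\to\mathbb R$, and $M$ over nonempty Borel subsets of $\mathbb R$. Values, terms and evaluation contexts are:
$$\begin{aligned}
u&::=x\mid a\mid\lambda x.t\\
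t,s,r&::=u\mid u\,u'\mid\mathsf{let}\ x=t\ \mathsf{in}\ s\mid\varphi(u_1,\dots,u_n)\mid\mathsf{ifz}\ u\ \mathsf{then}\ t\ \mathsf{else}\ s\\
&\qquad\mid\mathsf{score}\ u\mid\mathsf{sample}\mid\mathsf{angel}_M\mid\mathsf{demon}_M\\
E&::=[\,]\mid\mathsf{let}\ x=E\ \mathsf{in}\ t .
\end{aligned}$$
We omit $M$ when $M=\mathbb R$, and we abbreviate nested expressions using $\mathsf{let}$. Recursion and data structures have their usual untyped encodings. A term is *angel-free* or *demon-free* if the corresponding construct occurs nowhere in it.

The *pure reductions* are
$$\mathsf{let}\ x=u\ \mathsf{in}\ t\to t[u/x],\qquad(\lambda x.t)\,u\to t[u/x],\qquad\varphi(a_1,\dots,a_n)\to b,$$
where $b$ is the value of $\varphi$ at $(a_1,\dots,a_n)$. The *operations* are $\mathsf{score}\ b$, $\mathsf{sample}$, $\mathsf{angel}_M$ and $\mathsf{demon}_M$.

A closed term that is not a value is uniquely of the form $E[p]$, where $p$ is a pure redex, a conditional on a real constant, an operation, or a run-time type error. In the last case the term is *stuck*.

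## 3 Random Predomains

### 3.1 Preliminaries: Stages and Weights

A *stage* is a pair $\Omega=(\mathbb R^n,\mu)$, where $n\ge0$ and $\mu$ is a Borel probability measure. A *morphism of stages* $\rho:\Omega'\to\Omega$ is a Borel map with $\rho_*\mu'\ll\mu$. There are $\mathfrak c=2^{\aleph_0}$ stages and morphisms, and the one-point stage is terminal.

We use two constructions of stages.

- If $\mu(A)>0$, put $\Omega|A=(\mathbb R^n,\mu(\cdot\mid A))$. The identity function is a morphism $\Omega|A\to\Omega$.
- For a kernel $q$, put $\Omega\ltimes q=(\mathbb R^{n+1},\mu\otimes q)$. It has a projection $\pi$ to $\Omega$ and a last coordinate $\zeta$.

Let $W(\Omega)$ be the poset of Borel maps $\mathbb R^n\to[0,\infty]$ modulo $\mu$-null sets, ordered almost everywhere. Precomposition with $\rho$ gives a *restriction* map $w\mapsto w|\rho$. The following properties of essential suprema are classical.

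**Lemma 3.1.** *$W(\Omega)$ is a complete lattice. The supremum or infimum of any subset is the pointwise supremum or infimum of a countable subset. The supremum of a nonempty chain is the limit of an increasing sequence from that chain. Restriction preserves all suprema and infima.*

*Proof.* Identify $[0,\infty]$ with $[0,1]$ by an order isomorphism. Among the countable subsets of a given set, choose one whose pointwise supremum has the largest integral. One exists because countable subsets are closed under countable unions. By maximality, this supremum dominates every member of the set almost everywhere. Infima are dual, and for a chain we take running maxima. Restriction is monotone and preserves countable pointwise suprema and infima, so it preserves all of them. ∎

### 3.2 Definition and Examples

Let $\kappa=\mathfrak c^+$, a regular cardinal. A *$\kappa$-chain* is an increasing family indexed by $\kappa$. A monotone map is *$\kappa$-continuous* if it preserves suprema of $\kappa$-chains.

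**Definition 3.2.** A *random predomain* is a presheaf $X$ of posets on the category of stages, such that $\kappa$-chains in each $X(\Omega)$ have suprema and the restriction maps are $\kappa$-continuous. A *morphism* is a natural transformation with $\kappa$-continuous components. We write $\mathbf{Pre}$ for the resulting category. A predomain is *complete* if each $X(\Omega)$ is a complete lattice and restriction preserves all suprema.

The weights $W$ form a complete predomain. The *reals* $R$ form a predomain, where $R(\Omega)$ is the set of real Borel functions modulo null sets, ordered discretely. Any presheaf of sets is a predomain under the discrete order.

A statement about data over $\Omega$ holds *at every later stage* if, for each $\rho:\Omega'\to\Omega$, it holds over $\Omega'$ once the data are restricted along $\rho$. We usually leave these restrictions implicit.

### 3.3 Interpreting Functions

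**Lemma 3.3.** *$\mathbf{Pre}$ is Cartesian closed and has finite coproducts. If $L$ is complete, then $L^X$ is complete and $\mathbf{Pre}(X,L)$ is a complete lattice, in both cases with pointwise suprema.*

*Proof.* Products and coproducts are computed stagewise. An element of $Y^X(\Omega)$ is a family of $\kappa$-continuous maps $f_\rho:X(\Omega')\to Y(\Omega')$, indexed by $\rho:\Omega'\to\Omega$, such that $f_\rho(x)|\tau=f_{\rho\tau}(x|\tau)$. Families are ordered pointwise, and $(f|\rho)_\tau=f_{\rho\tau}$.

The pointwise supremum of a $\kappa$-chain of families is natural because restriction preserves such suprema. It is $\kappa$-continuous because suprema commute with each other. The same argument applies to arbitrary suprema when $Y$ is complete.

Evaluation is $(f,x)\mapsto f_{\mathrm{id}}(x)$. It is $\kappa$-continuous in each argument, hence jointly, by passing to the diagonal of a doubly indexed chain. The currying of $g:Z\times X\to Y$ sends $z$ to the family $x\mapsto g(z|\rho,x)$. ∎

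We use λ-notation for this structure. Composition, pairing, copairing and currying are all monotone.

**Lemma 3.4.** *Every $\kappa$-chain in $R(\Omega)$, $W(\Omega)$ or $W^R(\Omega)$ is eventually constant. Hence every monotone map on a finite product of these posets is $\kappa$-continuous.*

*Proof.* This is trivial for $R$, and for $W$ it follows from Lemma 3.1. An element $g\in W^R(\Omega)$ is determined by $\mathfrak c$ weights $g_\rho(a)$. Each of them is eventually constant along a $\kappa$-chain, and $\kappa$ is regular and larger than $\mathfrak c$. ∎

## 4 A Monad for Sampling and Choice

Computations will be expectation transformers. We use the continuation monad
$$JX=W^{W^X},\qquad\mathrm{return}\ x=\lambda k.\,k(x),\qquad\Phi\mathbin{>\!\!>\!\!=}F=\lambda k.\,\Phi(\lambda x.\,F(x)(k)).$$
Each $JX$ is complete, with least element $0$.

Given a Borel set $A$ and $\Phi,\Phi'\in JX(\Omega)$, their *patch* is $[A]\Phi+[A^c]\Phi'$. It restricts to $\Phi$ on $\Omega|A$ and to $\Phi'$ on $\Omega|A^c$. By Lemma 3.4, arithmetic on weights gives morphisms
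$$(a,\Phi,\Phi')\mapsto[a=0]\Phi+[a\ne0]\Phi',\qquad\mathrm{score}(b)=\lambda g.\,|b|\cdot g(b)\in JR .$$

### 4.1 Integration

To integrate $g\in W^R(\Omega)$ against a kernel $q$, we first apply it to a new random variable. Put $g^q=g_\pi(\zeta)\in W(\Omega\ltimes q)$ and
$$(I_q\,g)(\omega)=\int g^q(\omega,b)\,q(\omega,db).$$
By Tonelli's theorem, this is a well-defined element of $W(\Omega)$.

**Lemma 4.1.** *Let $q,q'$ be kernels on $\Omega$.*

1. *$(I_qg)|\rho=I_{q\circ\rho}(g|\rho)$. Thus $I_q$ extends to an element of $JR(\Omega)$.*
2. *If $q=q'$ on $A$, then $I_qg=I_{q'}g$ almost everywhere on $A$.*
3. *$I_q$ preserves suprema of chains, including the empty chain, and commutes with multiplication by finite weights.*
4. *For $K\in W^{R\times R}(\Omega)$, we have $I_q(\lambda x.I_{q'}(\lambda y.K(x,y)))=I_{q'}(\lambda y.I_q(\lambda x.K(x,y)))$.*

*Proof.* (1) The map $\rho\times\mathrm{id}$ is a morphism $\Omega'\ltimes(q\circ\rho)\to\Omega\ltimes q$ that commutes with the projections and preserves $\zeta$. By naturality of $g$, we have $(g|\rho)^{q\circ\rho}=g^q\circ(\rho\times\mathrm{id})$. Now integrate. The resulting family is monotone, hence $\kappa$-continuous by Lemma 3.4.

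(2) If $\mu(A)>0$, the stages $(\Omega|A)\ltimes q$ and $(\Omega|A)\ltimes q'$ coincide. Apply (1).

(3) The map $g\mapsto g^q$ preserves suprema. Apply Lemma 3.1 at $\Omega\ltimes q$ and monotone convergence. Scalars pass through the integral.

(4) The two sides integrate $K$, applied to the two new coordinates, over $\Omega\ltimes q\ltimes(q'\circ\pi)$ and $\Omega\ltimes q'\ltimes(q\circ\pi)$ respectively. Swapping those coordinates is an isomorphism of stages over $\Omega$. Naturality of $K$ and Tonelli's theorem give the equality. ∎

We define $\mathrm{sample}\in JR$ to be $I_q$, where $q$ is constantly the uniform measure on $[0,1]$.

### 4.2 Angelic and Demonic Choice

For $g\in W^R(\Omega)$, define
$$\mathrm{angel}_M(g)=\sup_qI_qg,\qquad\mathrm{demon}_M(g)=\inf_qI_qg.$$
Here $q$ ranges over the kernels in $M$, and the bounds are taken in $W(\Omega)$.

**Lemma 4.2 (Selection).** *There are kernels $q_m$ in $M$ such that $I_{q_m}g$ increases almost everywhere to $\mathrm{angel}_M(g)$. For every strictly positive Borel function $\varepsilon$, there is a kernel $q$ in $M$ with $I_qg\le\mathrm{demon}_M(g)+\varepsilon$.*

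*Proof.* By Lemma 3.1, countably many kernels suffice for each bound. By Lemma 4.1(2), we may combine kernels along a countable Borel partition. For $q_m$, use at each point the best of the first $m$ kernels. For $q$, use the first kernel that is within $\varepsilon$ of the infimum. ∎

A later stage offers more kernels, since they may depend on additional randomness. The central property of the construction is that this does not help either player.

**Theorem 4.3.** *The maps $\mathrm{angel}_M$ and $\mathrm{demon}_M$ are morphisms $W^R\to W$, that is, global elements of $JR$.*

*Proof.* They are monotone, so by Lemma 3.4 it remains to prove naturality. Let $m=\mathrm{demon}_M(g)$ and $\rho:\Omega'\to\Omega$. Restriction preserves infima, so Lemma 4.1(1) gives $\mathrm{demon}_M(g|\rho)\le m|\rho$.

Suppose that equality fails. Then there are a kernel $q'$ in $M$ on $\Omega'$, rationals $c<c'$, and a set $A$ of positive measure on which
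$$I_{q'}(g|\rho)\le c\qquad\text{and}\qquad m|\rho\ge c'.$$
Replacing $\Omega'$ by $\Omega'|A$, we may assume that these inequalities hold almost everywhere.

Let $\mu_0=\rho_*\mu'$ and $\Omega_0=(\mathbb R^n,\mu_0)$. The identity is a morphism $\Omega_0\to\Omega$; let $g_0$ be the restriction of $g$ along it. Disintegration gives a kernel $q$ in $M$ with
$$(\rho\times\mathrm{id})_*(\mu'\otimes q')=\mu_0\otimes q .$$
So $\rho\times\mathrm{id}:\Omega'\ltimes q'\to\Omega_0\ltimes q$ preserves measure, and naturality of $g$ gives $(g|\rho)^{q'}=g_0^q\circ(\rho\times\mathrm{id})$. Hence
$$\int I_qg_0\,d\mu_0=\int I_{q'}(g|\rho)\,d\mu'\le c.$$
But $I_qg_0$ is the restriction of $I_qg$, so $I_qg_0\ge m\ge c'$ holds $\mu_0$-almost everywhere. This is a contradiction.

The proof for $\mathrm{angel}_M$ is the same with the inequalities reversed. ∎

### 4.3 Exchanging Computations

For $\Phi\in JX(\Omega)$ and $\Psi\in JY(\Omega)$, write $\Phi\unlhd\Psi$ if, at every later stage and for every $K\in W^{X\times Y}$,
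$$\Phi(\lambda x.\Psi(\lambda y.K(x,y)))\le\Psi(\lambda y.\Phi(\lambda x.K(x,y))).$$
Call $\Phi$ *normal* if at every later stage it preserves suprema of chains, including the empty chain.

**Lemma 4.4.** *Let $Q$ be $\mathrm{score}(b)$, $\mathrm{sample}$ or $\mathrm{angel}_M$, and let $P$ be $\mathrm{score}(b')$, $\mathrm{sample}$ or $\mathrm{demon}_{M'}$. Then $Q$ is normal and $Q\unlhd P$.*

*Proof.* Normality is immediate for score. In the other cases it follows from Lemma 4.1(3), since suprema commute.

All these operations commute with multiplication by finite weights. This settles $Q\unlhd P$ when either one is a score.

Otherwise $Q$ is a supremum of integrals $I_q$, and $P$ is an infimum of integrals $I_{q'}$, over classes of kernels that are closed under precomposition with morphisms of stages. For such $q$ and $q'$,
$$I_q(\lambda x.P(\lambda y.K))\le I_q(\lambda x.I_{q'}(\lambda y.K))=I_{q'}(\lambda y.I_q(\lambda x.K))\le I_{q'}(\lambda y.Q(\lambda x.K)).$$
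Take the supremum over $q$ and the infimum over $q'$. ∎

**Lemma 4.5.** *With either argument fixed, $\unlhd$ holds of returned values in the other argument, and is preserved there by bind and by patching. It is preserved by arbitrary suprema on the left. If the left argument is normal, it is preserved by suprema of chains on the right.*

*Proof.* For a returned value, the two sides are equal.

For bind on the left, assume $\Phi\unlhd\Psi$, and $F(x)\unlhd\Psi$ for all $x$ at every later stage. Then
$$\Phi(\lambda x.F(x)(\lambda x'.\Psi(\lambda y.K)))\le\Phi(\lambda x.\Psi(\lambda y.F(x)(\lambda x'.K)))\le\Psi(\lambda y.\Phi(\lambda x.F(x)(\lambda x'.K))).$$
Bind on the right is symmetric.

For a patch along $A$, check the inequality separately after restricting to $A$ and to $A^c$.

For suprema on the left, bound each term using monotonicity of $\Psi$. For a chain on the right, first move the supremum outside $\Phi$ by normality, and then bound each term. ∎

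## 5 Solving the Domain Equation

The untyped calculus needs a predomain $D$ with $D\cong(JV)^V$, where $V=R+D$. Equivalently, we need a fixed point of
$$GL=W^{(R+L)\times W^{R+L}}.$$
We use the limit-colimit coincidence of Smyth and Plotkin [1982] along a chain of length $\kappa$. Uncountable chains were used for countable choice by Di Gianantonio et al. [1995].

Let $\mathcal E$ be the category whose objects are complete predomains and whose arrows $L\to L'$ are *embedding-projection pairs*. These are morphisms $e:L\to L'$ and $p:L'\to L$ that preserve all suprema and satisfy $pe=\mathrm{id}$ and $ep\le\mathrm{id}$. Each component determines the other. The one-point predomain is initial in $\mathcal E$.

**Lemma 5.1.** *$\mathcal E$ has colimits of chains indexed by limit ordinals. A cocone $(e_\xi,p_\xi)$ is a colimit if and only if $\sup_\xi e_\xi p_\xi=\mathrm{id}$.*

*Proof.* Given a chain $(L_\xi,e_{\xi\eta},p_{\xi\eta})$, let $L(\Omega)$ consist of the families $(x_\xi)$ with $p_{\xi\eta}x_\eta=x_\xi$. It is complete, with componentwise suprema and restriction.

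Put $p_\xi(x)=x_\xi$. Let $e_\xi(x)$ have components $e_{\xi\eta}x$ for $\eta\ge\xi$ and $p_{\eta\xi}x$ for $\eta\le\xi$. This is a cocone. The family $e_\xi p_\xi x$ lies below $x$ and agrees with it in the components up to $\xi$. Hence $\sup_\xi e_\xi p_\xi=\mathrm{id}$.

For another cocone $(e'_\xi,p'_\xi)$, put $e=\sup_\xi e'_\xi p_\xi$ and $p=\sup_\xi e_\xi p'_\xi$. Both families are increasing, so $ee_\xi=e'_\xi$ and $pe'_\xi=e_\xi$. It follows that
$$pe=\sup_\xi e_\xi p_\xi=\mathrm{id},\qquad ep=\sup_\xi e'_\xi p'_\xi\le\mathrm{id}.$$
Any mediating embedding $e''$ equals $\sup_\xi e''e_\xi p_\xi=e$. Finally, $(e,p)$ is invertible exactly when $ep=\mathrm{id}$. ∎

For a morphism $h$, write $\bar h=\mathrm{id}_R+h$.

**Theorem 5.2.** *There are a complete predomain $D$, an isomorphism $D\cong(JV)^V$ with $V=R+D$, and morphisms $d_\xi\le\mathrm{id}_D$ for $\xi\le\kappa$, such that*
$$d_0=0,\qquad(d_{\xi+1}f)(v)(k)=f(\bar d_\xi v)(k\circ\bar d_\xi),\qquad d_\lambda=\sup_{\xi<\lambda}d_\xi\ \text{ at limits},\qquad d_\kappa=\mathrm{id}.$$

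*Proof.* Extend $G$ to an endofunctor of $\mathcal E$ by
$$(Ge)(f)(v,k)=f(\bar pv,\ k\circ\bar e),\qquad(Gp)(f)(v,k)=f(\bar ev,\ k\circ\bar p).$$
Both maps are precompositions, so they preserve all suprema. We have $Gp\circ Ge=\mathrm{id}$ and
$$(Ge\circ Gp)(f)(v,k)=f(\overline{ep}\,v,\ k\circ\overline{ep})\le f(v,k).\tag{1}$$

Form the initial chain of $G$ [Adámek 1974]. Thus $L_0$ is initial, $L_{\xi+1}=GL_\xi$, and we take colimits at limit ordinals. The arrow $L_{\xi+1}\to L_{\eta+1}$ is $G$ applied to the arrow $L_\xi\to L_\eta$. Put $D=L_\kappa$, and let $d_\xi=e_\xi p_\xi$ for the pair $L_\xi\to D$.

The equations at limits, and $d_\kappa=\mathrm{id}$, follow from Lemma 5.1 and the preservation of suprema by embeddings.

For $v\in V(\Omega)$, the $\kappa$-chain $\bar d_\xi v$ has supremum $v$. Since continuations are $\kappa$-continuous, the chain $k\circ\bar d_\xi$ has supremum $k$. Since elements of $GD$ are $\kappa$-continuous, (1) gives $\sup_\xi Ge_\xi\circ Gp_\xi=\mathrm{id}$.

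By Lemma 5.1, the arrow $D\to GD$ is therefore invertible. Under this isomorphism, (1) is the equation for $d_{\xi+1}$. ∎

## 6 Semantics

### 6.1 Operational Semantics

Fix a closed term $t$. A *trace* $\omega\in\mathbb R^n$ determines a term $t_n(\omega)$ and a weight $w_n(\omega)\in[0,\infty)$. We start from $t_0=t$ and $w_0=1$. The term for the trace $(\omega,b)$ is obtained from $t_n(\omega)$ as follows.

- A pure redex is reduced. A conditional takes its first branch on $0$ and its second branch on any other real.
- $E[\mathsf{score}\ a]$ becomes $E[a]$, and the weight is multiplied by $|a|$.
- $E[\mathsf{sample}]$, $E[\mathsf{angel}_M]$ and $E[\mathsf{demon}_M]$ become $E[b]$.
- Values and stuck terms are unchanged.

Only $\mathsf{score}$ changes the weight. By induction, $w_n$ is Borel, and $\mathbb R^n$ splits into finitely many Borel *cells*. On each cell $A$, the term $t_n(\omega)$ is a fixed term $t_A$ whose constants are Borel functions of $\omega$. The cells at the next step are the sets $A\times\mathbb R$, divided in two at a conditional. We call $A$ an *angel cell* or a *demon cell* if the next step of $t_A$ is the corresponding choice.

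A *move* for Angel in round $n$ is a kernel $\alpha_n$ on $\mathbb R^n$ such that $\alpha_n(\omega,M)=1$ whenever $t_n(\omega)=E[\mathsf{angel}_M]$. Moves $\delta_n$ for Demon are defined likewise. A *scheduler* is a sequence of moves, one for each round. Schedulers are thus Borel, randomised and history-dependent.

Two moves determine a kernel $q_n$. It is $\alpha_n$ on angel cells, $\delta_n$ on demon cells, uniform on $[0,1]$ on sampling cells, and the point mass at $0$ elsewhere. Let $\mu_0$ be the measure on the one-point space and $\mu_{n+1}=\mu_n\otimes q_n$. The expected weight of termination is
$$\mathrm{pay}(\alpha,\delta)=\sup_n\int w_n\cdot[t_n\text{ is a value}]\,d\mu_n .$$
The integrals increase with $n$. Expected rewards on results can be expressed by a final $\mathsf{score}$.

In the *scheduling game*, the players announce their moves round by round, knowing the moves of all earlier rounds. Angel maximises $\mathrm{pay}$ and Demon minimises it. The *lower value* is the supremum of what Angel can guarantee by a strategy, and the *upper value* is the infimum of what Demon can guarantee. A scheduler is a strategy that ignores the opponent's earlier moves, so
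$$\sup_\alpha\inf_\delta\mathrm{pay}\ \le\ \text{lower value}\ \le\ \text{upper value}\ \le\ \inf_\delta\sup_\alpha\mathrm{pay}.\tag{2}$$

For angel-free programs, all four quantities equal $\inf_\delta\mathrm{pay}$, the usual must value. For demon-free programs, they equal $\sup_\alpha\mathrm{pay}$, the usual may value.

We will prove that the lower and upper values always agree, and we write $\mathrm{val}(t)$ for their common value. The *contextual preorder* $t\precsim s$ holds if $\mathrm{val}(C[t])\le\mathrm{val}(C[s])$ for every closing context $C$.

### 6.2 Denotational Semantics

A *term over $\Omega$* is a term whose constants belong to $R(\Omega)$. Ordinary terms are the terms over the one-point stage. Restriction acts on the constants, so closed terms form a discrete predomain $\mathrm{Tm}$. Pure reductions make sense over any stage.

For an environment $\gamma$ with entries in $V=R+D$, values denote elements of $V$:
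$$\llbracket x\rrbracket^v\gamma=\gamma(x),\qquad\llbracket a\rrbracket^v\gamma=a,\qquad\llbracket\lambda x.t\rrbracket^v\gamma=\lambda v.\,\llbracket t\rrbracket\gamma[x\mapsto v]\in D.$$
Terms denote elements of $JV$:
$$\begin{aligned}
\llbracket u\rrbracket\gamma&=\mathrm{return}\ \llbracket u\rrbracket^v\gamma\\
\llbracket\mathsf{let}\ x=t\ \mathsf{in}\ s\rrbracket\gamma&=\llbracket t\rrbracket\gamma\mathbin{>\!\!>\!\!=}\lambda v.\,\llbracket s\rrbracket\gamma[x\mapsto v]\\
\llbracket u\,u'\rrbracket\gamma&=f(\llbracket u'\rrbracket^v\gamma)&&\text{if }\llbracket u\rrbracket^v\gamma=f\in D\\
\llbracket\varphi(u_1,\dots,u_n)\rrbracket\gamma&=\mathrm{return}\ \varphi(a_1,\dots,a_n)&&\text{if }\llbracket u_i\rrbracket^v\gamma=a_i\in R\\
\llbracket\mathsf{ifz}\ u\ \mathsf{then}\ t\ \mathsf{else}\ s\rrbracket\gamma&=[a=0]\llbracket t\rrbracket\gamma+[a\ne0]\llbracket s\rrbracket\gamma&&\text{if }\llbracket u\rrbracket^v\gamma=a\in R\\
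\llbracket\mathsf{score}\ u\rrbracket\gamma&=\mathrm{score}(a)&&\text{if }\llbracket u\rrbracket^v\gamma=a\in R .
\end{aligned}$$
The denotation is $0$ when a side condition fails. The constructs $\mathsf{sample}$, $\mathsf{angel}_M$ and $\mathsf{demon}_M$ denote the elements of $JR$ defined in Sec. 4. We leave the map $JR\to JV$ implicit, and we write $\hat o\in JR$ for the meaning of an operation $o$.

Every clause is composed of morphisms of $\mathbf{Pre}$. So a term over $\Omega$ with free variables $\Gamma$ denotes an element of $(JV)^{V^\Gamma}(\Omega)$, naturally in $\Omega$. Two properties follow by structural induction.

- *Substitution:* $\llbracket t[u/x]\rrbracket\gamma=\llbracket t\rrbracket\gamma[x\mapsto\llbracket u\rrbracket^v]$ for closed values $u$.
- *Compositionality:* $\llbracket t\rrbracket\le\llbracket s\rrbracket$ implies $\llbracket C[t]\rrbracket\le\llbracket C[s]\rrbracket$.

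### 6.3 The Bellman Operator

To connect the two semantics, we define a monotone operator $B$ on the complete lattice $\mathbf{Pre}(\mathrm{Tm},JV)$:
$$\begin{aligned}
(BU)(u)&=\mathrm{return}\ \llbracket u\rrbracket^v\\
(BU)(E[p])&=U(E[p'])&&\text{for a pure reduction }p\to p'\\
(BU)(E[\mathsf{ifz}\ a\ \mathsf{then}\ t\ \mathsf{else}\ s])&=[a=0]\,U(E[t])+[a\ne0]\,U(E[s])\\
(BU)(E[o])&=\hat o\mathbin{>\!\!>\!\!=}\lambda a.\,U(E[a])&&\text{for an operation }o\\
(BU)(t)&=0&&\text{if }t\text{ is stuck}.
\end{aligned}$$
Put $U_0=0$, $U_{\xi+1}=BU_\xi$, and $U_\lambda=\sup_{\xi<\lambda}U_\xi$ at limits. This increasing sequence becomes stationary at some ordinal $\theta\ge1$, and $U_\theta$ is the least fixed point of $B$.

**Lemma 6.1 (Soundness).** *For every closed term $t$ over a stage, $U_\theta(t)\le\llbracket t\rrbracket$.*

*Proof.* By induction on $E$ and the monad laws, $\llbracket E[p]\rrbracket=\llbracket p\rrbracket\mathbin{>\!\!>\!\!=}F_E$, for a map $F_E$ that satisfies $F_E(a)=\llbracket E[a]\rrbracket$. Pure reductions preserve denotations, by substitution. The remaining clauses of $B$ match those of the denotational semantics. Hence $\llbracket-\rrbracket$ is a fixed point of $B$. ∎

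### 6.4 A Logical Relation

For the converse we use the minimal invariant method of Pitts [1996], with a biorthogonal relation on continuations [Pitts and Stark 1998]. As in Vákár et al. [2019], a function is related to an abstraction only if it lies below the denotation of that abstraction. Write $U=U_\theta$ in this subsection.

A *relation* $S$ assigns to each $\Omega$ a set of pairs $(v,u)$, where $v\in V(\Omega)$ and $u$ is a closed value over $\Omega$. We require closure under restriction.

Let $S^\perp(\Omega)$ consist of the triples $(h,E,k)$, where $h,k\in W^V(\Omega)$ and $E$ is a closed evaluation context over $\Omega$, such that at every later stage
$$(v,u)\in S\quad\Longrightarrow\quad h(v)\le U(E[u])(k).$$
Define a relation $\mathcal L(S,S')$ with two kinds of pairs.

- It contains $(a,a)$ for each $a\in R(\Omega)$.
- It contains $(f,\lambda x.t)$, for $f\in D(\Omega)$, if $f\le\llbracket\lambda x.t\rrbracket^v$ and, at every later stage,
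$$(v,u)\in S,\ \ (h,E,k)\in S'^\perp\quad\Longrightarrow\quad f(v)(h)\le U(E[t[u/x]])(k).$$

**Lemma 6.2 (Relational Interpretation).** *There is a relation $S$ with $S=\mathcal L(S,S)$.*

*Proof.* The map $\mathcal L$ is antitone in its first argument and monotone in its second. Order pairs of relations by $\supseteq$ in the first component and $\subseteq$ in the second. The Knaster–Tarski theorem gives a least solution of
$$S^-=\mathcal L(S^+,S^-),\qquad S^+=\mathcal L(S^-,S^+).$$
The swapped pair is also a solution, so $S^+\subseteq S^-$.

We show by induction on $\xi\le\kappa$, at all stages, that
$$(v,u)\in S^-\quad\Longrightarrow\quad(\bar d_\xi v,u)\in S^+ .$$
This is immediate for reals. For a fixed abstraction, the functions related to it by $S^+$ are specified by pointwise upper bounds. They are therefore closed under all suprema, which settles zero and limit ordinals.

For the successor case, take $(f,\lambda x.t)\in S^-$. At a later stage, take $(v,u)\in S^-$ and $(h,E,k)\in(S^+)^\perp$. The induction hypothesis gives $(\bar d_\xi v,u)\in S^+$ and $(h\circ\bar d_\xi,E,k)\in(S^-)^\perp$. Since $S^-=\mathcal L(S^+,S^-)$,
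$$(d_{\xi+1}f)(v)(h)=f(\bar d_\xi v)(h\circ\bar d_\xi)\le U(E[t[u/x]])(k).$$
Also $d_{\xi+1}f\le f\le\llbracket\lambda x.t\rrbracket^v$. Hence $(d_{\xi+1}f,\lambda x.t)\in S^+$.

Taking $\xi=\kappa$ gives $S^-\subseteq S^+$. ∎

Every pair $(v,u)\in S$ satisfies $v\le\llbracket u\rrbracket^v$.

**Lemma 6.3 (Fundamental).** *Let $\gamma$ be an environment and $\sigma$ a closing substitution over $\Omega$, with $(\gamma(x),\sigma(x))\in S$ for all $x$. Then $(\llbracket u\rrbracket^v\gamma,u\sigma)\in S$ for every value $u$. For every term $t$ and every $(h,E,k)\in S^\perp$,*
$$\llbracket t\rrbracket\gamma(h)\le U(E[t\sigma])(k).$$

*Proof.* We argue by induction on the syntax, for all stages at once, using $U=BU$. Cases in which a semantic side condition fails are trivial.

*Values.* Variables and constants are immediate. For an abstraction, monotonicity and substitution give $\llbracket\lambda x.t\rrbracket^v\gamma\le\llbracket(\lambda x.t)\sigma\rrbracket^v$. The other condition is the induction hypothesis for the body. For a value regarded as a term, apply the definition of $S^\perp$.

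*Sequencing.* Consider $\mathsf{let}\ x=t\ \mathsf{in}\ s$. Put $h'=\lambda v.\llbracket s\rrbracket\gamma[x\mapsto v](h)$ and $E'=E[\mathsf{let}\ x=[\,]\ \mathsf{in}\ s\sigma]$. For $(v,u)\in S$ at a later stage, the hypothesis for $s$ gives
$$h'(v)\le U(E[s\sigma[u/x]])(k)=U(E'[u])(k).$$
So $(h',E',k)\in S^\perp$, and the hypothesis for $t$ applies.

*Application.* If $\llbracket u\rrbracket^v\gamma=f\in D$, then $u\sigma$ is an abstraction $\lambda x.t$ related to $f$. Therefore
$$f(\llbracket u'\rrbracket^v\gamma)(h)\le U(E[t[u'\sigma/x]])(k)=U(E[(u\,u')\sigma])(k).$$

*Primitives and conditionals.* If $\llbracket u\rrbracket^v\gamma=a\in R$, then $u\sigma=a$. For a primitive, use the fact that its result is related to itself. For a conditional, multiply the hypotheses for the two branches by the indicators and add.

*Operations.* The argument of a score is handled as for primitives. Since $(a,a)\in S$ at every stage, $\lambda a.h(a)\le\lambda a.U(E[a])(k)$ holds in $W^R(\Omega)$. Apply the monotone map $\hat o$. ∎

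**Theorem 6.4.** *For every closed term $t$ over a stage, $\llbracket t\rrbracket=U_\theta(t)$.*

*Proof.* For $(v,u)\in S$, we have $k(v)\le k(\llbracket u\rrbracket^v)=U(u)(k)$. Thus $(k,[\,],k)\in S^\perp$ for every $k$ at every stage. Lemma 6.3 gives $\llbracket t\rrbracket\le U_\theta(t)$, and Lemma 6.1 gives the converse. ∎

### 6.5 Adequacy

Fix an ordinary closed term $t$, a round $n$, and a probability measure $\mu$ on $\mathbb R^n$. Each $t_A$ is a term over $\Omega=(\mathbb R^n,\mu)$. For $\xi\ge1$, put
$$H^\xi_n=w_n\cdot\sum_{\text{cells }A}[A]\cdot U_\xi(t_A)(1)\ \in W(\Omega),$$
where $1$ is the constant continuation. These weights increase with $\xi$ and are continuous at limit ordinals. Moreover,
$$H^1_n=w_n\cdot[t_n\text{ is a value}],\qquad H^\theta_0=\llbracket t\rrbracket(1).$$
If $t_A=E[o]$ for an operation $o$, let $g^\xi_A=\lambda a.\,U_\xi(E[a])(1)\in W^R(\Omega)$.

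**Lemma 6.5 (One Round).** *Let moves $\alpha_n,\delta_n$ determine the kernel $q_n$. Compute $H^\xi_{n+1}$ at $\Omega\ltimes q_n$, and put $N(\omega)=\int H^\xi_{n+1}(\omega,b)\,q_n(\omega,db)$. The following hold almost everywhere.*

1. *On an angel cell $A$ with choice set $M$, we have $N=w_n\,I_{\alpha_n}g^\xi_A$ and $H^{\xi+1}_n=w_n\,\mathrm{angel}_M(g^\xi_A)$.*
2. *On a demon cell $A$ with choice set $M$, we have $N=w_n\,I_{\delta_n}g^\xi_A$ and $H^{\xi+1}_n=w_n\,\mathrm{demon}_M(g^\xi_A)$.*
3. *On every other cell, $N=H^{\xi+1}_n$.*

*Proof.* On a choice or sampling cell, the next term is $E[\zeta]$ and the weight is unchanged. Hence $H^\xi_{n+1}=w_n\cdot(g^\xi_A)^{q_n}$ on $A\times\mathbb R$. Apply Lemma 4.1(2) and the definition of $B$.

On the remaining cells, the next term and weight do not depend on $\zeta$. Naturality of $U_\xi$ along $\pi$ then gives the corresponding clause of $B$. For values and stuck terms, note that $U_\xi$ and $BU_\xi$ agree on them because $\xi\ge1$. ∎

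**Theorem 6.6 (Determinacy).** *For every closed term $t$, the scheduling game has a value, and $\mathrm{val}(t)=\llbracket t\rrbracket(1)$. In particular,*
$$\llbracket t\rrbracket(1)=\inf_\delta\mathrm{pay}\ \text{ if $t$ is angel-free},\qquad\llbracket t\rrbracket(1)=\sup_\alpha\mathrm{pay}\ \text{ if $t$ is demon-free}.$$

*Proof.* In round $n$ both players know $\mu_n$. We compute $H^\xi_n$ with respect to this measure.

*Demon's strategy.* Fix $\varepsilon>0$. By Lemma 4.2, Demon can choose $\delta_n$ so that, on each demon cell,
$$I_{\delta_n}g^\theta_A\le\mathrm{demon}_M(g^\theta_A)+\frac{\varepsilon\,2^{-n-1}}{1+w_n}.\tag{3}$$
Since $H_n^{\theta+1}=H_n^\theta$, Lemma 6.5 gives $N\le H^\theta_n+\varepsilon2^{-n-1}$, whatever move Angel makes. Integrating and summing, we obtain for every $n$
$$\int H^1_n\,d\mu_n\le\int H^\theta_n\,d\mu_n\le\llbracket t\rrbracket(1)+\varepsilon .$$
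So the upper value is at most $\llbracket t\rrbracket(1)$.

*Angel's strategy.* Fix a real $c$ with $0\le c<\llbracket t\rrbracket(1)$; if there is none, we are done. Angel maintains the property that $\int H^\xi_n\,d\mu_n>c$ for some $\xi\ge1$. It holds initially with $\xi=\theta$.

Let $\xi_n$ be the least such ordinal. By Lemma 3.1 and monotone convergence, it is not a limit. If $\xi_n=1$, the payoff exceeds $c$ however play continues.

Otherwise $\xi_n=\xi+1$ with $\xi\ge1$. By Lemma 4.2, there are moves $\alpha^m$ such that $I_{\alpha^m}g^\xi_A$ increases to $\mathrm{angel}_M(g^\xi_A)$ on each angel cell. Let $N_m$ equal $w_nI_{\alpha^m}g^\xi_A$ on angel cells and $H^{\xi+1}_n$ elsewhere. Then $N_m$ increases to $H^{\xi+1}_n$, so $\int N_m\,d\mu_n>c$ for some $m$.

Angel plays this $\alpha^m$. By Lemma 6.5, every move of Demon gives $N\ge N_m$. Hence $\int H^\xi_{n+1}\,d\mu_{n+1}>c$, and $\xi_{n+1}<\xi_n$.

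The ordinals reach $1$ after finitely many rounds. So the lower value is at least $c$. The final assertions follow from (2). ∎

**Corollary 6.7 (Adequacy).** *If $\llbracket t\rrbracket\le\llbracket s\rrbracket$, then $t\precsim s$. Terms with equal denotations are contextually equivalent.*

*Proof.* By compositionality and Theorem 6.6, $\mathrm{val}(C[t])=\llbracket C[t]\rrbracket(1)\le\llbracket C[s]\rrbracket(1)=\mathrm{val}(C[s])$. ∎

A language with a single uninterpreted choice construct therefore has adequate must and may semantics, obtained by reading that construct as $\mathsf{demon}$ or as $\mathsf{angel}$.

### 6.6 Program Transformations

Binary demonic, angelic and probabilistic choice are definable from the operations and the conditional. They denote pointwise minima, maxima and convex combinations. By Corollary 6.7, the lattice laws and the distributivity of probabilistic choice over nondeterministic choice hold for all open terms. The reordering of recursive programs needs a further argument.

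**Theorem 6.8.** *If $s$ is a demon-free closed term and $t$ is an angel-free closed term over a stage, then $\llbracket s\rrbracket\unlhd\llbracket t\rrbracket$.*

*Proof.* The terms that occur in the clause of $B$ for an angel-free term are again angel-free, and likewise for demon-free terms.

First let $Q$ be a score, $\mathrm{sample}$ or $\mathrm{angel}_M$. We show $Q\unlhd U_\xi(t)$ by induction on $\xi$, for all stages and all angel-free $t$. Since $Q$ is normal, Lemma 4.5 covers zero, limit ordinals and stuck terms. Every other clause of $B$ is a return, an earlier value of the iteration, a patch of earlier values, or the bind of an operation $P$ with earlier values. Lemma 4.4 gives $Q\unlhd P$, so Lemma 4.5 applies. By Theorem 6.4, $Q\unlhd\llbracket t\rrbracket$.

Next we show $U_\xi(s)\unlhd\llbracket t\rrbracket$ by induction on $\xi$, for all stages, all demon-free $s$ and all angel-free $t$. The operations of $s$ are covered by the previous paragraph. All other steps are covered by Lemma 4.5. Apply Theorem 6.4 once more. ∎

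The programs being exchanged may have real parameters. Let $z_1,\dots,z_m$ be the free variables of $s$ and $t$, and put
$$Z=\mathsf{let}\ z_1=\mathrm{id}(z_1)\ \mathsf{in}\ \cdots\ \mathsf{let}\ z_m=\mathrm{id}(z_m)\ \mathsf{in}\ [\,].$$
This context checks that the parameters are reals. Without such a check, a parameter could be a function that makes choices.

**Corollary 6.9 (Exchange).** *Let $s$ be demon-free and $t$ angel-free, and let $x,y$ be distinct variables that are not free in either. For every term $r$,*
$$Z[\mathsf{let}\ x=s\ \mathsf{in}\ \mathsf{let}\ y=t\ \mathsf{in}\ r]\ \precsim\ Z[\mathsf{let}\ y=t\ \mathsf{in}\ \mathsf{let}\ x=s\ \mathsf{in}\ r].$$
*If $s$ and $t$ contain no choices, the two sides are contextually equivalent.*

*Proof.* Both denotations are $0$ unless the environment binds each $z_i$ to an element of $R$. In that case, substitution expresses $\llbracket s\rrbracket\gamma$ and $\llbracket t\rrbracket\gamma$ as denotations of closed terms over the current stage. Apply Theorem 6.8 with $K(v,v')=\llbracket r\rrbracket\gamma[x\mapsto v,y\mapsto v'](k)$, and then Corollary 6.7. For the last claim, interchange $s$ and $t$. ∎

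The inequality can be strict. For $s=\mathsf{sample}$, $t=\mathsf{demon}$ and $r=\mathsf{score}\,(x-y)$, the two values are $0$ and $1/4$.

## 7 Committing to a Scheduler

In the scheduling game, a player can react to the kernels that the opponent announced earlier. We now show that this ability is unnecessary against an opponent whose choices are countable. It cannot be dispensed with in general.

**Theorem 7.1.** *Let $t$ be a closed term.*

1. *If $M$ is countable in every $\mathsf{angel}_M$ of $t$, then $\llbracket t\rrbracket(1)=\inf_\delta\sup_\alpha\mathrm{pay}(\alpha,\delta)$.*
2. *If $M$ is countable in every $\mathsf{demon}_M$ of $t$, then $\llbracket t\rrbracket(1)=\sup_\alpha\inf_\delta\mathrm{pay}(\alpha,\delta)$.*

*Proof.* In each part, one inequality follows from (2) and Theorem 6.6.

*Part 1.* Let $\alpha^*$ give positive mass to every permitted choice. Play Demon's strategy from Theorem 6.6 against $\alpha^*$. This produces a scheduler $\delta$ and measures $\mu^*_n$.

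For any other $\alpha$, the measures generated by $(\alpha,\delta)$ satisfy $\mu_n\ll\mu_n^*$, by induction. The identity is thus a morphism of stages. By Lemma 4.1(1) and Theorem 4.3, inequality (3) remains true for $\mu_n$. The same estimate as before gives $\mathrm{pay}(\alpha,\delta)\le\llbracket t\rrbracket(1)+\varepsilon$.

*Part 2.* Given two schedulers, let $Y_n(\omega)$ be the expected payoff when the run continues from the trace $\omega\in\mathbb R^n$. Explicitly, it is the supremum over $m\ge n$ of the iterated integral of $w_m\cdot[t_m\text{ is a value}]$ against $q_n,\dots,q_{m-1}$. It is Borel and depends only on the moves from round $n$ onwards. It satisfies
$$Y_n\ge H^1_n,\qquad Y_n(\omega)=\int Y_{n+1}(\omega,b)\,q_n(\omega,db),\qquad Y_0=\mathrm{pay}.$$
For a finite Borel function $\ell\ge0$, write $\ell\prec H$ if $\ell<H$ almost everywhere on $\{\ell>0\}$. We prove the following by induction on $\xi\ge1$.

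> For all $n$, all $\mu$ on $\mathbb R^n$, and all $\ell\prec H^\xi_n$, Angel has moves for the rounds from $n$ onwards such that, for every $\delta$, we have $Y_n\ge\ell$ $\mu$-almost everywhere.

The case $\xi=1$ is immediate.

At a limit, Lemma 3.1 gives ordinals $\xi_j<\xi$ and a countable Borel partition $(A_j)$ with $[A_j]\,\ell\prec H_n^{\xi_j}$. Angel uses the moves supplied for index $j$ on the traces that begin in $A_j$.

Now suppose $\ell\prec H^{\xi+1}_n$. By Lemma 4.2, combining kernels along a countable partition, choose $\alpha_n$ with $\ell\prec w_nI_{\alpha_n}g_A^\xi$ on each angel cell. Let $\delta^*$ give positive mass to every permitted choice, and let $q^*$ be the kernel determined by $\alpha_n$ and $\delta^*$. Let $H$ be a Borel representative of $H^\xi_{n+1}$ for the measure $\mu\otimes q^*$. We define a function $\ell'\prec H$ in two cases.

- *Outside the demon cells*, Lemma 6.5 gives $\ell\prec\int H\,dq^*$. The functions $H_j=\min(j,(1-1/j)H)$ increase to $H$ and satisfy $H_j\prec H$. Choose a Borel function $j(\omega)$ such that $\int H_{j(\omega)}(\omega,b)\,q^*(\omega,db)\ge\ell(\omega)$ almost everywhere. Put $\ell'(\omega,b)=H_{j(\omega)}(\omega,b)$.
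- *On a demon cell $A$* of positive measure, each $b\in M$ is an atom of $q^*$. So $\omega\mapsto(\omega,b)$ is a morphism $\Omega|A\to\Omega\ltimes q^*$, and naturality gives $H(\cdot,b)=w_n\,g^\xi_A(b)$ on $A$. Since $g^\xi_A(b)$ is the integral of $g^\xi_A$ against the point mass at $b$, we have $H(\cdot,b)\ge H^{\xi+1}_n$ there. Put $\ell'(\omega,b)=\ell(\omega)$ on all demon cells.

The induction hypothesis for $\mu\otimes q^*$ and $\ell'$ supplies Angel's later moves. For any $\delta$, the kernel $q_n$ equals $q^*$ outside the demon cells and is absolutely continuous with respect to $q^*$ on them. Hence $Y_n\ge\int\ell'\,dq_n\ge\ell$ almost everywhere.

This completes the induction. Take $n=0$, $\xi=\theta$, and any constant $0\le\ell<\llbracket t\rrbracket(1)$. ∎

When both players choose from countable sets, the ordinary game between Borel schedulers therefore has a value, and the model computes it.

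**Example 7.2.** We use three results from Kechris [1995, §18].

- There is a Borel set $F\subseteq\mathbb R^2$ whose sections $F_x$ are all nonempty and which has no Borel uniformisation.
- Every such set has a universally measurable uniformisation.
- If a kernel satisfies $q(x,F_x)>0$ for all $x$, then $F$ has a Borel uniformisation.

Consider the program
$$\mathsf{let}\ x=\mathsf{demon}\ \mathsf{in}\ \mathsf{let}\ y=\mathsf{angel}\ \mathsf{in}\ \mathsf{score}\ 1_F(x,y).$$
By the third result, each scheduler for Angel fails with probability one at some $x$. Thus $\sup_\alpha\inf_\delta\mathrm{pay}=0$.

Once Angel knows the law of $x$, she can play a Borel function that agrees almost surely with the universally measurable uniformisation. So the scheduling game has value $1$, as expected for a game in which every choice of $x$ has a winning reply.

## 8 Related Work and Concluding Remarks

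The closest work is that of Aguirre and Birkedal [2023]. They study a polymorphic calculus with recursive types, discrete probability and countable choice. They give sound and complete step-indexed logical relations for may and must termination, using the ordinal indexing of Birkedal et al. [2013], and they relate these observations to schedulers. Our semantics is denotational, and it adds continuous distributions, unbounded weights, choice over the reals, and the two kinds of choice together. We prove adequacy but make no claim of full abstraction.

Mixed powerdomains [Keimel and Plotkin 2017] and the higher-order semantics of Goubault-Larrecq [2015, 2019] are Scott continuous, so they do not cover the countdown program of §1.1. Expectation transformers for imperative programs with demonic choice are developed by McIver and Morgan [2005]. Recent work treats countable nondeterminism in weighted programming [Körner et al. 2026] and inference for discrete programs with nondeterminism and conditioning [Gürtler and Kaminski 2026]. Liell-Cock and Staton [2025] recover commutativity in a first-order language without recursion by naming its choices. Our schedulers see the past, and Corollary 6.9 gives the inequality that survives in that setting.

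The use of uncountable limits for unbounded choice is due to Apt and Plotkin [1986], and Di Gianantonio et al. [1995] extended it to the λ-calculus. Those models have no probability, so they do not face the problem of keeping transfinite suprema measurable.

Vákár et al. [2019] give an adequate model of recursive statistical programs without nondeterminism. We use their separation of order from random elements, their interpretation of sampling and scoring in a continuation monad over weights, and the side condition in their logical relation.

Treating random variables modulo null sets as generalised reals goes back to Scott [1967]. Sheaves over probability spaces are studied by Simpson [2017] and applied to probabilistic programs by Ho et al. [2026]. Our stages admit absolutely continuous changes of measure, which lets us restrict to events, and Theorem 4.3 supplies the choice operations.

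In stochastic control, non-Borel value functions are handled by lower semianalytic functions and universally measurable policies. Bertsekas and Shreve [1978] develop this theory and also recast a control problem as a deterministic problem on distributions. Our scheduling game is a two-player version of that reformulation. Maitra and Sudderth [1992] study transfinite value iteration, and the selection argument of Lemma 4.2 is standard in work with essential suprema. These results concern a given state space and do not provide a compositional interpretation of higher-order functions.

In summary, random predomains provide:

- a Cartesian closed category in which transfinite recursion is compatible with integration (Secs. 3 to 5);
- an adequate model of recursive higher-order programs with continuous probability, soft constraints and unbounded choice (Sec. 6);
- an exchange law that extends Fubini's theorem and the max–min inequality to such programs (§6.6);
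- agreement with the usual semantics by fixed schedulers whenever one player's choices are countable (Sec. 7).
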